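\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{conv}[equation]{Convention}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Wr}{Wr}
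\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title[Hyperplane sections of Grassmannians]{Alternating forms, their contractions, and K\"ahler--Einstein metrics on hyperplane sections of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An alternating $k$-form on $\CC^n$ cuts out a hyperplane section of the Grassmannian $\Gr(k,n)$. The smooth sections are Fano manifolds, and for $k=2$ and odd $n\geq 5$ they carry no K\"ahler--Einstein metric.

Assuming that $k\geq 3$ and $n\geq 10k+2000$, we show that every smooth hyperplane section is K-stable. Consequently, all of them are K\"ahler--Einstein. For fixed $k$ we also show that the stability threshold exceeds $1$ by a quantity of exact order $1/n$, uniformly in the form. The proof bounds vanishing orders of sections by a Wronskian, and controls the Wronskian through contractions of the form.
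\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonzero \emph{alternating form} $f\in\ext^kV^*$ on $V=\CC^n$ singles out the $k$-planes on which it vanishes. They make up a hyperplane section $X$ of the Grassmannian $\Gr(k,n)$ in its Pl\"ucker embedding; by duality one may assume $n\geq 2k$. If $X$ is smooth, it is a Fano manifold with $-K_X=(n-1)L$, where $L$ is the Pl\"ucker bundle. In the classical case $k=2$ there is only one smooth section up to isomorphism. For $k\geq 3$ and large $n$ the sections have moduli and a rich Hodge theory, see \cite{DV,BFM}.

In this article we ask which of these manifolds carry a K\"ahler--Einstein metric. By \cite{CDS,Tian} this is a question about K-stability. The corresponding question for hypersurfaces in projective space is \cite[Problem~6]{XZ}, and it has seen much progress. Abban and Zhuang treated index two, and index $\iota\geq 3$ in dimension at least $\iota^3$ \cite{AZ1,AZ2}. Recent preprints treat all cubics and quartics, see \cite{LX} and the references there, as well as classes of complete intersections \cite{CDG,Hu}. Less is known inside Grassmannians. We know of no earlier result that covers all smooth hyperplane sections for one fixed $k\geq 3$ and infinitely many $n$.

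\medskip

There are reasons for caution. We mention three: a) for $k=2$ and odd $n\geq 5$ the smooth section has a non-reductive automorphism group \cite{Mihai}, and hence no K\"ahler--Einstein metric \cite{Matsushima}; b) Fujita showed that the section of $\Gr(2,5)$ is not even K-semistable \cite{FujitaEx}; c) the dimension of $X$ is less than $k$ times its index, far from the proportions required in \cite{AZ2}.

Nonetheless, for each $k\geq 3$ stability holds for all but finitely many $n$, with no genericity assumption on $f$.

\begin{theorem}\label{thm-main}
Let $k\geq 3$ and $n\geq 10k+2000$, or let $k=3$ and $n\geq 578$. Then every smooth hyperplane section of $\Gr(k,n)$ is K-stable and admits a K\"ahler--Einstein metric.
\end{theorem}

For $k=2$ and even $n$ the smooth section is homogeneous. So, for $k\geq 2$ and $n\geq 10k+2000$, the examples in a) are exactly the smooth sections without a K\"ahler--Einstein metric. We do not settle the question for all pairs $(k,n)$; for instance, our estimates say nothing about $\Gr(3,10)$ or $\Gr(k,2k)$.

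Theorem \ref{thm-main} follows from a two-sided estimate for the stability threshold $\delta(X)$. Put
\[
D:=k(n-k),\qquad m:=n-4k+2,\qquad \eps_k:=\frac{k^2-2k-1}{(k+1)(5k^2-3k-4)},
\]
and
\begin{equation}\label{eqn-c}
c(k,n):=\max\left\{\frac{m}{1-\eps_k},\ \ m+\frac{k^2-2k-1}{2}\cdot\frac{n-2k+1}{n-2k+1+k(k-1)}\right\}.
\end{equation}

\begin{theorem}\label{thm-delta}
Let $k\geq 3$ and $n\geq 4k$. Every smooth hyperplane section $X$ of $\Gr(k,n)$ satisfies
\[
\frac{D+1-n}{nD}\left(1-\frac{n-1}{c(k,n)}\right)\ \leq\ 1-\frac{1}{\delta(X)}\ \leq\ \frac{D+1-n}{nD}.
\]
In particular, for fixed $k$ and large $n$, the number $n(\delta(X)-1)$ lies between two positive constants that depend only on $k$.
\end{theorem}

\medskip

The upper bound shows that an argument which loses a constant factor in $\delta(X)$ cannot succeed. Our method attaches to each divisor $E$ over $X$ its lattice of logarithmic derivations, whose colength in the tangent lattice is the log discrepancy $A$. The differential of $f$ maps this lattice into $\fsl_k$, where the image has some colength $B$. We first show that the expected vanishing order along $E$ is at most an explicit combination of $A$ and $B$. We then bound $B$ by $A$. This step uses that logarithmic derivations are closed under brackets, and that the smoothness of $X$ limits how fast contractions of $f$ can degenerate along $E$.

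Several ingredients have precedents. The lattice is dual to the unit ball of Temkin's K\"ahler seminorm \cite{Temkin}. Bounding vanishing orders by Wronskians is classical, as in the Pl\"ucker formulas, and our passage to leading terms is the degeneration to fundamental forms, compare \cite{FH}. We use symmetry to obtain semistability in the manner of Kempf \cite{Kempf}. The dimension count in Proposition \ref{prop-contraction} is in the spirit of Zak's theorem on tangencies \cite{Zak}.

\medskip

Section \ref{sec-basic} collects what we need on Pl\"ucker polynomials, K-stability and derivations. Section \ref{sec-contr} studies contractions of $f$. In Section \ref{sec-jets} we prove the Wronskian estimate. Section \ref{sec-brackets} bounds $B$ and proves the two theorems. We close with some questions.

\section{Basic Notions}\label{sec-basic}

The following notation is in force in all sections.
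\begin{itemize}
\item Varieties are complex, $k\geq 2$ and $n>2k$, and $X\subseteq\Gr(k,n)$ is a smooth hyperplane section defined by $f$.
\item $R$ is a discrete valuation ring with uniformizer $\pi$, valuation $v$ and fraction field $\KK$. A \emph{summand} is a direct summand of a free $R$-module, and a vector is \emph{primitive} if it is nonzero modulo $\pi$.
\item For $R$-modules $M\subseteq M'$, the \emph{colength} $[M':M]$ is the length of $M'/M$.
\item If $M'$ is free and $[M':M]<\infty$, the \emph{exponent} of $M$ in $M'$ is the least $\beta$ with $\pi^\beta M'\subseteq M$. By the Smith normal form, $[M':M]\leq\beta\rank M'$, and some primitive linear form on $M'$ maps $M$ into $\pi^\beta R$.
\end{itemize}

\subsection{A Primer on Pl\"ucker Polynomials}

A $k$-plane $U$ is a singular point of a hyperplane section exactly when the form vanishes on $\ext^{k-1}U\wedge V$. Since smoothness survives extension of scalars,
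\begin{equation}\label{eqn-smooth}
f\bigl(\ext^{k-1}U\wedge V\bigr)\neq 0\quad\text{for every $k$-plane $U$ over every field containing $\CC$.}
\end{equation}

A standard chart of $\Gr(k,n)$ is a space of $(n-k)\times k$ matrices. On it, $H^0(\Gr(k,n),L^r)$ becomes the space $P_r$ of polynomials spanned by products of $r$ minors, of sizes between $0$ and $k$. We view $f$ as an element of $P_1$, and set
\[
p_r:=\dim P_r,\qquad N_r:=p_r-p_{r-1},\qquad \Delta_r:=\frac{rp_r-(r-1)p_{r-1}}{n}.
\]

\begin{rmk}\label{rmk-P} We use these standard facts.
\begin{enumerate}
\item The space $P_r$ is stable under translations and under $\GL_{n-k}\times\GL_k$. Translations and elements of $\SL_{n-k}$ act on it with determinant $1$.
\item The space $P_r$ is graded by the degree in each row. Over a homogeneous basis, the degrees in a fixed row add up to $krp_r/n$. Indeed, they are weights of a representation of $\GL(V^*)$ of degree $kr$, and its weights are symmetric.
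\item As $L$ generates the Picard group, every hyperplane section is a prime divisor. So $P_r\cap(g)=gP_{r-1}$ for each nonconstant $g\in P_1$. Moreover, $H^0(X,L^r)=P_r/fP_{r-1}$ has dimension $N_r$.
\item Since $p_r$ is a polynomial in $r$ of degree $D$,
\[
\lim_{r\to\infty}\frac{\Delta_r}{rN_r}=\frac{D+1}{nD},\qquad \lim_{r\to\infty}\frac{p_{r-1}}{rN_r}=\frac1D.
\]
\end{enumerate}
\end{rmk}

\subsection{A Primer on K-stability}

Let $E$ be a prime divisor on a smooth birational model $X'\to X$. Its \emph{log discrepancy} is $A_X(E)=1+\ord_E(K_{X'/X})$. Its \emph{expected vanishing order} is
\[
S_L(E)=\lim_{r\to\infty}\frac{1}{rN_r}\max\sum_{i=1}^{N_r}\ord_E(g_i),
\]
where the maximum runs over all bases $g_1,\dots,g_{N_r}$ of $H^0(X,L^r)$. The \emph{stability threshold} of \cite{FO,BJ} is
\[
\delta(X)=\inf_E\frac{A_X(E)}{(n-1)S_L(E)}.
\]

\begin{theorem}[\cite{FujitaVal,FO,BJ,CDS,Tian}]\label{thm-criterion}
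A Fano manifold with $\delta>1$ is K-stable. A K-stable Fano manifold admits a K\"ahler--Einstein metric.
\end{theorem}

\subsection{A Primer on Logarithmic Derivations}

Let $R$ be the local ring of a prime divisor on a smooth variety of dimension $d$. Its module of \emph{logarithmic derivations} is
\[
\Lambda:=\{\xi\in\Der_\CC(\KK)\mid \xi(\pi^tR)\subseteq\pi^tR\text{ for all }t\geq 0\}.
\]
It is closed under Lie brackets.

\begin{lemma}\label{lem-log}
\begin{enumerate}
\item The $R$-module $\Lambda$ is free of rank $d$.
\item If $R'$ is a valuation ring over $R$ in a finite extension of $\KK$, then its module of logarithmic derivations is $\Lambda\otimes_RR'$.
\item If $R$ is the local ring of a divisor $E$ over $X$, and $T$ is the pullback to $R$ of the tangent bundle of $X$, then $\Lambda\subseteq T$ and $[T:\Lambda]=A_X(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_1=\pi$, and lift a transcendence basis of $R/\pi R$ to units $t_2,\dots,t_d$. These are \'etale coordinates at the generic point of the divisor, so the derivations $\partial_i=t_i\,\partial/\partial t_i$ lie in $\Lambda$. Any $\xi\in\Lambda$ equals $\sum(\xi t_i/t_i)\partial_i$, with coefficients in $R$. This proves (1), and shows that the forms $d\log t_i$ are a basis of $\Lambda^*$.

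If $\epsilon$ is a unit and $e\geq 1$, then $d\log(\epsilon\pi^e)$ takes on $\partial_1$ a value congruent to $e$ modulo $\pi$. So it may replace $d\log\pi$ in this basis. Applying this remark to $R'$ gives (2).

For (3), elements of $\Lambda$ map the local ring of $X$ at the center of $E$ into $R$, so they lie in $T$. A local generator of $K_X$ has the form $g\cdot d\log t_1\wedge\dots\wedge d\log t_d$ with $v(g)=A_X(E)$, and $v(g)$ is the colength.
\end{proof}

\begin{conv}
From now on $R$ is the local ring of a divisor $E$ over $X$. In Sections \ref{sec-contr} and \ref{sec-brackets} we also allow an extension of this ring as in Lemma \ref{lem-log}(2).
\end{conv}

The natural $R$-point of $X$ is a summand $U\subseteq V_R:=V\otimes R$ of rank $k$. Put $Q:=V_R/U$ and let $\bx$ generate $\ext^kU$, so that $f(\bx)=0$. Write $\iota_\lambda$ for contraction with $\lambda\in U^*$, and define
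\[
\ell\colon Q\longrightarrow U\quad\text{by}\quad \lambda(\ell p)=f(p\wedge\iota_\lambda\bx),\qquad\qquad W:=\ker\ell .
\]
A change of $\bx$ multiplies $\ell$ by a unit, which is harmless. Whenever we pick a basis $x_1,\dots,x_k$ of $U$, we take $\bx=x_1\wedge\dots\wedge x_k$ and denote the dual basis by $\lambda_1,\dots,\lambda_k$.

The differential of $f$ at $U$ is $z\mapsto\tr(\ell z)$ on $\Hom(U,Q)$. It is primitive by \eqref{eqn-smooth}. Hence
\begin{equation}\label{eqn-T}
T=\{z\in\Hom(U,Q)\mid\tr(\ell z)=0\},\qquad \Hom(U,Q)=T\oplus Rz_0,
\end{equation}
for some $z_0$ with $\tr(\ell z_0)=1$. A derivation $\xi\in\Lambda$ acts on $V_R$ coordinatewise, and as an element of $T$ it is the map $x\mapsto\xi x\bmod U$.

\begin{dfn}\label{dfn-ABC}
Put $\Gamma:=\{\ell z\mid z\in\Lambda\}\subseteq\fsl(U)$. For a summand $\Pi\subseteq U^*$ we have $\Pi\otimes W\subseteq T$, and we set
\[
a(\Pi):=[\Pi\otimes W:\Lambda\cap(\Pi\otimes W)].
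\]
Our three basic quantities are
\[
A:=[T:\Lambda],\qquad B:=[\fsl(U):\Gamma],\qquad C:=A-\min_{\rank\Pi=1}a(\Pi).
\]
\end{dfn}

Note that
\begin{equation}\label{eqn-a}
A-a(\Pi)=[T:\Lambda+\Pi\otimes W].
\end{equation}
Thus $a(\Pi)$ increases with $\Pi$, and $0\leq A-a(\Pi)\leq C$ whenever $\Pi\neq0$.

\section{Contractions of Alternating Forms}\label{sec-contr}

Contracting $f$ with $k-j$ vectors of $U$ leaves an alternating $j$-form. We show here that if this form degenerates along $E$, then $A$ must be large.

\begin{proposition}\label{prop-contraction}
Let $x_1,\dots,x_k$ be a basis of $U$, let $1\leq j<k$, and let $\Pi$ be spanned by $\lambda_1,\dots,\lambda_j$. Write $V_R=V'\oplus U''$, where $U''$ is spanned by $x_{j+1},\dots,x_k$ and $V'$ contains $x_1,\dots,x_j$. Suppose that for $t=1,\dots,\beta$ there is a summand $V_t\subseteq V'$ of rank $\kappa_t$ with
\[
f\bigl(\ext^{j-1}V_t\wedge V_R\wedge x_{j+1}\wedge\dots\wedge x_k\bigr)\subseteq\pi^tR.
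\]
Then $j\sum_{t=1}^\beta(\kappa_t-k)\leq A-a(\Pi)$.
\end{proposition}

\begin{proof}
Fix $t$ with $\kappa_t>k$. For $p\in\ext^jV_t$, define a linear form $\eta_p$ on $\Hom(U'',V')$ by
\[
\eta_p(h):=\sum_{c>j}f(p\wedge x_{j+1}\wedge\dots\wedge hx_c\wedge\dots\wedge x_k).
\]

\emph{Step 1: The forms are small on $\Lambda$.} Let $\xi\in\Lambda$, and let $h_\xi$ send $x_c$ to the $V'$-component of $\xi x_c$. For $p_1,\dots,p_j\in V_t$, apply $\xi$ to
\[
f(p_1\wedge\dots\wedge p_j\wedge x_{j+1}\wedge\dots\wedge x_k)\in\pi^tR.
\]
The result is again in $\pi^tR$. By hypothesis, so are the terms in which some $p_i$ is differentiated, and the terms coming from the $U''$-components of the $\xi x_c$. Hence $\eta_p(h_\xi)\in\pi^tR$ for all $p$.

\emph{Step 2: Many forms are independent.} Reduce modulo $\pi$ and extend scalars to an algebraic closure of the residue field. Suppose that $\eta_p$ vanishes for a nonzero decomposable $p=p_1\wedge\dots\wedge p_j$, and consider the $k$-plane with basis $p_1,\dots,p_j,x_{j+1},\dots,x_k$. If we replace some $p_i$ by an arbitrary vector, then $f$ vanishes by hypothesis. If we replace some $x_c$, then $f$ vanishes because $\eta_p=0$. This contradicts \eqref{eqn-smooth}.

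So the kernel of the reduction of $p\mapsto\eta_p$ meets the affine cone over $\Gr(j,\kappa_t)$ only at the origin. That cone has dimension $j(\kappa_t-j)+1$. Therefore some of the $\eta_p$ span a summand of $\Hom(U'',V')^*$ of this rank.

\emph{Step 3: The count.} Within this summand, take the forms that vanish on the $j(k-j)$ basis elements of $\Hom(U'',\langle x_1,\dots,x_j\rangle)$. They descend to $\Hom(U'',Q)$. Require in addition that they vanish on the restriction of $z_0$ from \eqref{eqn-T}. What remains is a summand of rank at least
\[
j(\kappa_t-j)+1-j(k-j)-1=j(\kappa_t-k).
\]
Pull it back along the surjection $\Hom(U,Q)\to\Hom(U'',Q)$. Since the forms kill $z_0$, we obtain a summand of $T^*$ of the same rank. Its members kill $\Pi\otimes W$, and by Step 1 they map $\Lambda$ into $\pi^tR$.

Thus $M:=T/(\Lambda+\Pi\otimes W)$ surjects onto $(R/\pi^t)^{j(\kappa_t-k)}$, and $\pi^{t-1}M/\pi^tM$ has length at least $j(\kappa_t-k)$. This last bound is trivially true if $\kappa_t\leq k$. Sum over $t$ and use \eqref{eqn-a}.
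\end{proof}

The case $j=1$ controls the map $\ell$.

\begin{corollary}\label{cor-ell}
The map $\ell$ has rank $k$ over $\KK$, the number $B$ is finite, and
\begin{equation}\label{eqn-I}
B\leq\left(1+\frac{k(k-1)}{n-2k+1}\right)C.
\end{equation}
\end{corollary}

\begin{proof}
Suppose that $\lambda\in U^*$ is primitive and $\lambda\ell\equiv0\bmod\pi^\beta$. Proposition \ref{prop-contraction} applies with $j=1$, $\lambda_1=\lambda$ and $V_t=V'$, and gives $(n-2k+1)\beta\leq C$. So $\ell Q$ has finite colength in $U$, and exponent at most $C/(n-2k+1)$. Since $\ell\not\equiv0\bmod\pi$, one elementary divisor of $\ell$ is a unit, and
\[
[U:\ell Q]\leq\frac{(k-1)C}{n-2k+1}.
\]
Now $\ell T=\fsl(U)\cap\Hom(U,\ell Q)$ has colength at most $k[U:\ell Q]$ in $\fsl(U)$. Finally, $[\ell T:\Gamma]=A-a(U^*)\leq C$ by \eqref{eqn-a}.
\end{proof}

The case $j=2$ concerns the forms
\[
\omega_{\lambda,\mu}(p,q):=f(p\wedge q\wedge\iota_\mu\iota_\lambda\bx),\qquad\lambda,\mu\in U^*,\quad p,q\in V_R.
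\]
They are alternating in $(\lambda,\mu)$ and in $(p,q)$. If $p$ maps into $W$ and $q\in U$, then $\omega_{\lambda,\mu}(p,q)=0$. So each $\omega_{\lambda,\mu}$ induces a form on $W$.

\begin{corollary}\label{cor-pairing}
Let $k\geq3$, and let $\lambda,\mu$ be a basis of a summand $\Pi\subseteq U^*$. If submodules $M,M'\subseteq W$ satisfy $\omega_{\lambda,\mu}(M,M')\subseteq\pi^\beta R$ with $\beta\geq0$, then
\[
m\beta\leq[W:M]+[W:M']+\tfrac12\bigl(A-a(\Pi)\bigr).
\]
\end{corollary}

\begin{proof}
Use the notation of Proposition \ref{prop-contraction} with $j=2$, $\lambda_1=\lambda$ and $\lambda_2=\mu$. Let $\kappa_t$ count the elementary divisors of $\omega_{\lambda,\mu}\colon V'\to (V')^*$ that are divisible by $\pi^t$, zero included. On $\overline V:=V'/\pi^\beta V'$, the radical of $\omega_{\lambda,\mu}$ has length
\[
\sum_{t=1}^\beta\kappa_t\leq k\beta+\tfrac12\bigl(A-a(\Pi)\bigr),
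\]
by that proposition.

Take the preimages of $M$ and $M'$ under $V'\to Q$, and let $\overline M$ and $\overline M{}'$ be their images in $\overline V$. These are orthogonal to each other. As $Q/W$ is free of rank $k$, their colengths are at most $k\beta+[W:M]$ and $k\beta+[W:M']$. The form maps $\overline M$ to $\Hom(\overline V/\overline M{}',R/\pi^\beta)$, with kernel inside the radical. Comparing lengths,
\[
(n-k+2)\beta-k\beta-[W:M]\ \leq\ k\beta+[W:M']+k\beta+\tfrac12\bigl(A-a(\Pi)\bigr).\qedhere
\]
\end{proof}

\section{Jets of Pl\"ucker Polynomials}\label{sec-jets}

In this section $\KK=\CC(X)$, so that $A=A_X(E)$. We expand sections of $L^r$ along a basis of $\Lambda$. The leading terms of these expansions see only the linear part of $f$, so we begin with a linear equation.

\subsection{The Linear Model}

Split an $(n-k)\times k$ matrix of indeterminates into its top $k\times k$ block $y$ and the remaining block $w$. Choose $q_1,\dots,q_{N_r}\in P_r$, bihomogeneous in $(y,w)$, whose classes form a basis of $P_r/\tr(y)P_{r-1}$. By Remark \ref{rmk-P}(3) they stay linearly independent on the hyperplane
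\[
\{\tr y=0\}=H_1\oplus H_2,\qquad H_1:=\fsl_k,\quad H_2:=\CC^{(n-2k)\times k}.
\]
By Remark \ref{rmk-P}(2), their degrees in $y$ and in $w$ add up, respectively, to
\begin{equation}\label{eqn-degrees}
e_1=k^2\Delta_r-p_{r-1},\qquad e_2=k(n-2k)\Delta_r.
\end{equation}

Let $s'$ and $s''$ be tuples of $\dim H_1$ and $\dim H_2$ variables, and $s=(s',s'')$. Given a set $\calB$ of $N_r$ monomials in $s$ and a family of $N_r$ power series, we write $\Wr_\calB$ for the determinant of the coefficients of these monomials in the family.

We need the following consequence of \cite[Thm.~3.4, Cor.~3.5]{Kempf}. Let $q\neq0$ be a vector in a representation of a connected semisimple group $G$. If $0\in\overline{Gq}$, then the stabilizer of the line $\CC q$ lies in a proper parabolic subgroup, namely Kempf's optimal one.

\begin{lemma}\label{lem-kempf}
For all $\KK$-linear isomorphisms $\phi_i\colon\KK^{\dim H_i}\to H_i\otimes\KK$, $i=1,2$, there is a set $\calB$ with
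\[
v\Bigl(\Wr_\calB\bigl(q_i(\phi_1s',\phi_2s'')\bigr)\Bigr)\leq\frac{e_1}{\dim H_1}v(\det\phi_1)+\frac{e_2}{\dim H_2}v(\det\phi_2).
\]
Here determinants are taken in complex bases of the $H_i$.
\end{lemma}

\begin{proof}
Let $G=\SL(H_1)\times\SL(H_2)$, and let $q$ be the wedge product of the restrictions of the $q_i$ to $H_1\oplus H_2$. The line $\CC q$ is stable under scaling either $H_i$. It is also stable under $(y,w)\mapsto(gyg^{-1},g'wg^{-1})$ for $(g,g')\in\GL_k\times\GL_{n-2k}$, and this action is irreducible on each $H_i$. So the stabilizer of $\CC q$ in $G$ acts irreducibly on each $H_i$, and lies in no proper parabolic subgroup. By Kempf's theorem, some homogeneous $G$-invariant polynomial $I$ of positive degree has $I(q)\in\CC^\times$.

Extend $v$ to $\overline\KK$. For $h\in G(\overline\KK)$ we have $v(I(hq))=0$, so some coordinate of $hq$ has valuation at most $0$. Now write $\phi_i=c_ih_i$ with $c_i\in\overline\KK$ and $\det h_i=1$. The determinants in the statement are the coordinates of $c_1^{e_1}c_2^{e_2}\,hq$ for a suitable $h\in G(\overline\KK)$.
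\end{proof}

\subsection{The Wronskian Estimate}

\begin{theorem}\label{thm-wronskian}
For every prime divisor $E$ over $X$,
\[
A-(n-1)S_L(E)\ \geq\ \frac{D+1-n}{nD}\left(A-\frac{n-1}{k^2-1}B\right).
\]
\end{theorem}

\begin{proof}
Choose a standard chart that meets the center of $E$. Our $R$-point is then a matrix $x$ with entries in $R$, and $U=R^k$, $Q=R^{n-k}$. Let $g_1,\dots,g_{N_r}\in P_r$ lift a basis of $H^0(X,L^r)$. We claim that
\begin{equation}\label{eqn-level-r}
\sum_iv(g_i(x))\ \leq\ \Delta_rA+\frac{\Delta_r-p_{r-1}}{k^2-1}B.
\end{equation}
By Remark \ref{rmk-P}(4), this gives
\[
S_L(E)\leq\frac{D+1}{nD}A+\frac{D+1-n}{nD}\cdot\frac{B}{k^2-1},
\]
which rearranges to the theorem.

\emph{Step 1: Taylor expansion.} By Corollary \ref{cor-ell}, $\Gamma$ is free of rank $k^2-1$. Choose a basis $\xi_1,\dots,\xi_{D-1}$ of $\Lambda$ whose first $k^2-1$ members map to a basis of $\Gamma$, and whose other members are killed by $\ell$. The map
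\[
\Phi:=\exp\Bigl(\sum s_i\xi_i\Bigr)\colon R\longrightarrow R[[s]]
\]
is a homomorphism of $\CC$-algebras that sends $\pi^tR$ into $\pi^tR[[s]]$. So for every $\calB$,
\begin{equation}\label{eqn-wr}
\sum_iv(g_i(x))\leq v\Bigl(\Wr_\calB\bigl(\Phi(g_i(x))\bigr)\Bigr).
\end{equation}

\emph{Step 2: Change of basis.} Since $n>2k$, we can choose $\psi\colon Q\otimes\KK\to\KK^{n-2k}$ such that $(\ell,\psi)$ has determinant $1$. For $g\in P_r$, let $\sigma g$ be the polynomial $g(x+z)$ written in the variables $y=\ell z$ and $w=\psi z$. By Remark \ref{rmk-P}(1), $\sigma$ is an automorphism of $P_r\otimes\KK$ of determinant $1$. Moreover,
\[
F:=\sigma f=\tr y+(\text{terms of degree at least }2).
\]

Let $(h_j)$ be a homogeneous basis of $P_{r-1}$, and compute determinants in a complex basis of $P_r$. The family $(Fh_j,\sigma g_i)$ has the same determinant as $(fh_j,g_i)$, because $\sigma$ has determinant $1$ on both $P_r$ and $P_{r-1}$. The family $(Fh_j,q_i)$ is block triangular with respect to degree, and has the same determinant as $(\tr(y)h_j,q_i)$. Both determinants lie in $\CC^\times$. So, modulo $F$, the $\sigma g_i$ and the $q_i$ are related by a matrix with determinant in $\CC^\times$.

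Substitute $z=\Phi(x)-x$, and call the resulting series $y(s)$ and $w(s)$. This kills $F$ and turns $\sigma g_i$ into $\Phi(g_i(x))$. Hence the determinant in \eqref{eqn-wr} has the same valuation as $\Wr_\calB\bigl(q_i(y(s),w(s))\bigr)$.

\emph{Step 3: Leading terms.} Put
\[
\phi_1s':=\sum_{i<k^2}s_i\,\ell\xi_i,\qquad\phi_2s'':=\sum_{i\geq k^2}s_i\,\psi\xi_i.
\]
Then $v(\det\phi_1)=B$. The family $z_0,\xi_1,\dots,\xi_{D-1}$ in $\Hom(U,Q)$ has a determinant of valuation $A$. After applying $(\ell,\psi)$ it becomes block triangular with blocks $1,\phi_1,\phi_2$. Thus $v(\det\phi_2)=A-B$.

Order the bidegrees in $(s',s'')$ first by total degree and then by degree in $s'$. Then $q_i(y(s),w(s))$ is the bihomogeneous polynomial $q_i(\phi_1s',\phi_2s'')$ plus terms of later bidegree. Take $\calB$ from Lemma \ref{lem-kempf}. Since the determinant there is nonzero, $\calB$ has as many monomials of each bidegree as there are $q_i$ of that bidegree. By block triangularity, the later terms do not change $\Wr_\calB$. Now \eqref{eqn-wr}, Lemma \ref{lem-kempf} and \eqref{eqn-degrees} give
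\[
\sum_iv(g_i(x))\leq\frac{k^2\Delta_r-p_{r-1}}{k^2-1}B+\Delta_r(A-B),
\]
which is \eqref{eqn-level-r}.
\end{proof}

\section{Brackets and K-stability}\label{sec-brackets}

In this section $k\geq3$ and $n\geq4k$, so that $m>0$. In view of Theorem \ref{thm-wronskian}, we must show that $\Gamma$ is large. We produce its elements as brackets of members of
\[
\Lambda_0:=\Lambda\cap\Hom(U,W).
\]
For $\xi,\xi'\in\Lambda_0$, write $\{\xi,\xi'\}:=\ell\circ[\xi,\xi']\in\Gamma$.

\subsection{The Bracket Formula}

\begin{lemma}\label{lem-bracket}
Fix a basis of $U$. For $\xi,\xi'\in\Lambda_0$, $\mu\in U^*$ and $x\in U$,
\[
\mu\bigl(\{\xi,\xi'\}x\bigr)=\sum_{c=1}^k\Bigl(\omega_{\mu,\lambda_c}(\xi x,\xi'x_c)-\omega_{\mu,\lambda_c}(\xi'x,\xi x_c)\Bigr).
\]
\end{lemma}

\begin{proof}
By linearity we may take $\mu=\lambda_a$. As $\xi'\in\Lambda_0$, the form $f$ vanishes on the wedge obtained from $\bx$ by replacing $x_a$ with $\xi'x$. Applying $\xi$ to this identity gives
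\[
\lambda_a\bigl(\ell(\xi\xi'x)\bigr)+\sum_{c\neq a}\omega_{\lambda_a,\lambda_c}(\xi'x,\xi x_c)=0.
\]
Exchange $\xi$ and $\xi'$, and subtract.
\end{proof}

For a basis of $U$ and $1\leq b\leq k$, put
\[
\Lambda_b:=\{\xi\in\Lambda_0\mid\xi x_c=0\text{ in $Q$ for }c>b\},\qquad M_b:=\Lambda_bx_b\subseteq W,\qquad\rho_b:=[W:M_b].
\]
Filtering by the $\Lambda_b$ shows that
\begin{equation}\label{eqn-rho}
\rho_1+\dots+\rho_b=a(\langle\lambda_1,\dots,\lambda_b\rangle)\leq A.
\end{equation}

\begin{rmk}\label{rmk-bracket} We record four special cases of Lemma \ref{lem-bracket}.
\begin{enumerate}
\item If $\xi,\xi'\in\Lambda_b$, then $\{\xi,\xi'\}x_c=0$ for $c>b$.
\item If $\xi\in\Lambda_1$, $\xi'\in\Lambda_0$ and $\lambda_1(x)=0$, then $\mu(\{\xi,\xi'\}x)=\omega_{\mu,\lambda_1}(\xi x_1,\xi'x)$.
\item If $\xi,\xi'\in\Lambda_1$, then $\mu(\{\xi,\xi'\}x_1)=2\omega_{\mu,\lambda_1}(\xi x_1,\xi'x_1)$.
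\item If $\xi\in\Lambda_2$ and $\xi'\in\Lambda_b$, then $\lambda_1(\{\xi,\xi'\}x_b)$ equals $\omega_{\lambda_1,\lambda_2}(\xi x_2,\xi'x_b)$ for $b\geq3$, and twice this for $b=2$.
\end{enumerate}
\end{rmk}

\subsection{Two Colength Estimates}

The first estimate is strong when $C$ is large, and the second when $C$ is small.

\begin{proposition}\label{prop-large-C}
We have
\begin{equation}\label{eqn-II}
mB\leq(k^2-1)A-\frac{k^2-2k-1}{2}\,C.
\end{equation}
\end{proposition}

\begin{proof}
Choose a primitive $\lambda_1$ that minimizes $a(\langle\lambda_1\rangle)$. Then choose $\lambda_2$ such that $\langle\lambda_1,\lambda_2\rangle$ minimizes $a$ among the summands of rank two containing $\lambda_1$. Complete to a basis, and put $U':=\ker\lambda_1$ and $\tau:=A-\rho_1-\rho_2$. By \eqref{eqn-rho},
\[
\rho_1=A-C,\qquad\rho_2+\tau=C,\qquad\rho_3+\dots+\rho_k\leq\tau.
\]
Also $A-a(\Pi)\leq\tau$ for every summand $\Pi\ni\lambda_1$ of rank two.

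Filter $\fsl(U)$ by $\mathfrak s_b:=\{y\mid yx_c=0\text{ for }c>b\}$. Evaluation at $x_b$ identifies $\mathfrak s_b/\mathfrak s_{b-1}$ with $U$ for $b\geq2$, and $\mathfrak s_1$ with $U'$. With $\Gamma_b:=(\Gamma\cap\mathfrak s_b)x_b$ we therefore have
\begin{equation}\label{eqn-B-sum}
B=\sum_{b=1}^k[U':\Gamma_b\cap U']+\sum_{b=2}^k[R:\lambda_1(\Gamma_b)].
\end{equation}

Let $\beta$ be the exponent of $\Gamma_b\cap U'$ in $U'$. Choose $\mu\in U^*$, primitive on $U'$, that maps $\Gamma_b\cap U'$ into $\pi^\beta R$. By Remark \ref{rmk-bracket}(1)--(3), the vectors $\{\xi,\xi'\}x_b$ with $\xi\in\Lambda_1$ and $\xi'\in\Lambda_b$ lie in $\Gamma_b\cap U'$, and so $\omega_{\mu,\lambda_1}(M_1,M_b)\subseteq\pi^\beta R$. Corollary \ref{cor-pairing} yields
\[
m\,[U':\Gamma_b\cap U']\leq(k-1)m\beta\leq(k-1)(\rho_1+\rho_b+\tau/2).
\]
For $b\geq2$, Remark \ref{rmk-bracket}(4) shows that $\lambda_1(\Gamma_b)$ contains $\omega_{\lambda_1,\lambda_2}(M_2,M_b)$. By Corollary \ref{cor-pairing} again,
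\[
m\,[R:\lambda_1(\Gamma_b)]\leq\rho_2+\rho_b+\tau/2.
\]
Insert these bounds into \eqref{eqn-B-sum}:
\begin{align*}
mB&\leq(k^2-1)\rho_1+(2k-1)\rho_2+k(\rho_3+\dots+\rho_k)+\frac{k^2-1}{2}\tau\\
&\leq(k^2-1)\rho_1+\frac{k^2+2k-1}{2}(\rho_2+\tau).
\end{align*}
As $\rho_1=A-C$ and $\rho_2+\tau=C$, this is \eqref{eqn-II}.
\end{proof}

\begin{lemma}\label{lem-nilpotent}
If $\lambda\in U^*$ and $x\in U$ are primitive and $\lambda(x)=0$, then $m\,[R:\lambda(\Gamma x)]\leq\frac32C$.
\end{lemma}

\begin{proof}
Choose a basis with $\lambda_1=\lambda$ and $x_k=x$. By Remark \ref{rmk-bracket}(4) and Corollary \ref{cor-pairing}, the left side is at most $\rho_2+\rho_k+C/2$. Since $k\geq3$, \eqref{eqn-rho} gives $\rho_2+\rho_k\leq A-\rho_1\leq C$.
\end{proof}

\begin{proposition}\label{prop-small-C}
After a suitable finite extension of $\KK$, which leaves the ratio $B/A$ unchanged, we have
\begin{equation}\label{eqn-III}
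mB\leq k(k-1)A+\frac{(k-1)(4k+3)}{2}\,C.
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta$ be the exponent of $\Gamma$ in $\fsl(U)$. There is $\nu\in\End(U)$, not scalar modulo $\pi$, such that $\tr(y\nu)\in\pi^\beta R$ for all $y\in\Gamma$. Extend $\KK$ so that $\nu$ has an eigenvalue; it lies in $R$, being integral. By Lemma \ref{lem-log}(2), the extension multiplies $A$, $B$ and $\beta$ by the ramification index. The number $C$ is computed after the extension.

Subtracting the eigenvalue from $\nu$ does not change $\tr(y\nu)$. So we may choose a basis with $\lambda_1\nu=0$. Then $\nu$ maps $U$ into $U':=\ker\lambda_1$. Let $e\leq\infty$ be maximal with $\nu U'\subseteq\pi^eU'$.

\emph{Step 1: $m\min(e,\beta)\leq\frac32C$.} We may assume $e>0$. Modulo $\pi^e$, the map $\nu$ is $\lambda_1(\cdot)\,x$ with $x=\nu x_1\in U'$. The vector $x$ is primitive since $\nu\not\equiv0\bmod\pi$. Thus $\lambda_1(\Gamma x)\subseteq\pi^{\min(e,\beta)}R$, and Lemma \ref{lem-nilpotent} applies.

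\emph{Step 2: If $e<\beta$, then $m(\beta-e)\leq A+\frac12C$.} After reordering $x_2,\dots,x_k$, the form $\lambda_2\nu$ agrees on $U'$ with $\pi^e\mu$, for some $\mu\in U^*$ that is primitive on $U'$. Let $\xi\in\Lambda_1$ and $\xi'\in\Lambda_2$. For $x\in U'$ we have $\xi'x=\lambda_2(x)\,\xi'x_2$ in $Q$. So Remark \ref{rmk-bracket}(2) gives
\[
\tr\bigl(\{\xi,\xi'\}\nu\bigr)=\sum_{a=1}^k\lambda_2(\nu x_a)\,\omega_{\lambda_a,\lambda_1}(\xi x_1,\xi'x_2)=\pi^e\omega_{\mu,\lambda_1}(\xi x_1,\xi'x_2).
\]
Hence $\omega_{\mu,\lambda_1}(M_1,M_2)\subseteq\pi^{\beta-e}R$. Now use Corollary \ref{cor-pairing} and $\rho_1+\rho_2\leq A$.

\emph{Step 3: Conclusion.} The first two steps give $m\beta\leq A+2C$. Consider the surjection $\fsl(U)\to(U')^*$ that sends $y$ to the restriction of $\lambda_1y$. By Lemma \ref{lem-nilpotent}, the image of $\Gamma$ has exponent at most $3C/(2m)$ in $(U')^*$. The kernel of the surjection has rank $k(k-1)$, and its intersection with $\Gamma$ has exponent at most $\beta$ in it. Therefore
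\[
mB\leq\tfrac32(k-1)C+k(k-1)(A+2C),
\]
which is \eqref{eqn-III}.
\end{proof}

\subsection{K-stability of Hyperplane Sections}

It remains to eliminate $C$.

\begin{theorem}\label{thm-colength}
For every prime divisor over $X$ we have $c(k,n)\,B\leq(k^2-1)A$.
\end{theorem}

\begin{proof}
Pass to the extension from Proposition \ref{prop-small-C}. There \eqref{eqn-I}, \eqref{eqn-II} and \eqref{eqn-III} all hold. Multiply \eqref{eqn-II} by $(k-1)(4k+3)$ and \eqref{eqn-III} by $k^2-2k-1$, and add. The terms with $C$ cancel, the two multipliers sum to $5k^2-3k-4$, and we obtain
\[
mB\leq(1-\eps_k)(k^2-1)A.
\]
This accounts for the first entry in \eqref{eqn-c}. For the second, insert into \eqref{eqn-II} the lower bound for $C$ given by \eqref{eqn-I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-delta}]
For the lower bound, combine Theorems \ref{thm-wronskian} and \ref{thm-colength}, divide by $A$, and take the infimum over $E$.

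For the upper bound, choose a hyperplane $H\subseteq V$ on which $f$ is nonzero. Then $X\cap\Gr(k,H)$ is irreducible of codimension $k$ in $X$. Blowing it up gives a divisor $E$ with $A_X(E)=k$. Work in a chart in which $\Gr(k,H)$ is defined by the last row, and let $f_0\neq0$ be the part of $f$ of degree zero in that row. Choose elements of $P_r$, homogeneous in the last row, that form a basis modulo $f_0P_{r-1}$. By triangularity they also form a basis modulo $fP_{r-1}$. Each vanishes along $E$ to order at least its degree in the last row, and these degrees add up to $k\Delta_r$ by Remark \ref{rmk-P}(2). Hence $S_L(E)\geq k(D+1)/(nD)$, and
\[
\frac{1}{\delta(X)}\geq\frac{(n-1)(D+1)}{nD}=1-\frac{D+1-n}{nD}.
\]

Finally, fix $k$ and let $n\to\infty$. Then $(D+1-n)/D$ tends to $1-1/k$, and $1-(n-1)/c(k,n)$ tends to $\eps_k>0$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
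We have $D+1-n=(k-1)(n-k-1)>0$. By Theorems \ref{thm-delta} and \ref{thm-criterion}, it is enough to check that $c(k,n)>n-1$.

\emph{Case 1: $3\leq k\leq9$.} The first entry in \eqref{eqn-c} exceeds $n-1$ exactly when $n-1>(4k-3)/\eps_k$. The least such $n$ is as follows:
\[
\begin{array}{c|ccccccc}
k&3&4&5&6&7&8&9\\\hline
n&578&596&774&1011&1296&1623&1992
\end{array}
\]

\emph{Case 2: $k\geq10$.} The second entry in \eqref{eqn-c} exceeds $n-1$ exactly when
\[
(k^2-10k+5)(n-2k+1)>k(k-1)(8k-6).
\]
The right side equals $(8k+66)(k^2-10k+5)+626k-330$. Since $n-2k+1\geq8k+2001$, it suffices that $1935(k^2-10k+5)>626k-330$. This holds for $k=10$, and the difference increases with $k$ from there on.
\end{proof}

\section{Future Directions}

We end with three questions that our estimates leave open.

\subsection{The Remaining Grassmannians}

We have not optimized the constants. The loss of $4k-3$ between $n-1$ and $m$ comes from Corollary \ref{cor-pairing}, and for small $n$ it exceeds what Section \ref{sec-brackets} recovers.

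\begin{question}
Is every smooth hyperplane section of $\Gr(k,n)$ K-polystable whenever $3\leq k\leq n-3$? In particular, is this so for the sections of $\Gr(3,10)$ studied in \cite{DV}?
\end{question}

\subsection{The Stability Threshold}

The upper bound in Theorem \ref{thm-delta} comes from a sub-Grassmannian and does not depend on $f$.

\begin{question}
For fixed $k\geq3$ and general $f$, does $n(\delta(X)-1)$ converge as $n\to\infty$, and which divisors compute $\delta(X)$?
\end{question}

\subsection{Singular Sections}

The quantitative use of smoothness is the dimension count in Proposition \ref{prop-contraction}, which may tolerate a small singular locus.

\begin{question}
Which singular hyperplane sections are K-semistable, and how does this condition compare with semistability of $f$ under $\SL(V)$?
\end{question}

\end{document}
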